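\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}

\title[Lorentzian manifolds without closed geodesics]{On the completeness of Lorentzian manifolds without closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burns and Matveev asked whether a compact Lorentzian manifold must contain a closed geodesic, and whether a complete one of finite volume must. Counterexamples to the first question are known, but they are geodesically incomplete. We answer the second question negatively in every dimension $d\geq 4$, by writing down a real-analytic Lorentzian manifold of finite volume in which every geodesic is complete and none is closed. In the same dimensions we construct compact Lorentzian manifolds without closed geodesics in which almost every geodesic is complete. For $d\geq 6$ these can be chosen to have no weakly closed geodesics either.
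\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Lorentzian manifold without boundary, of dimension $d$. By a \emph{geodesic} we mean a non-constant maximal solution of
\begin{equation}\label{geo}
\nabla_{\gamma'}\gamma'=0.
\end{equation}
Its \emph{energy} $E=g(\gamma',\gamma')$ is constant. A geodesic is \emph{complete} if it is defined on all of $\R$, and $M$ is \emph{geodesically complete} if all of its geodesics, of all three causal types, are complete. We call $\gamma$ \emph{weakly closed} if there are $t_0<t_1$ and $\lambda>0$ with
\begin{equation}\label{closed}
\gamma(t_1)=\gamma(t_0),\qquad \gamma'(t_1)=\lambda\gamma'(t_0),
\end{equation}
and \emph{closed} if one can take $\lambda=1$. When $\lambda\neq1$ the geodesic is lightlike. It is also incomplete, since the durations of its successive circuits form a geometric progression.

Compact Riemannian manifolds always contain closed geodesics, and so do complete Riemannian surfaces of finite area \cite{bangert}. Burns and Matveev \cite[Question 9.1.1 and the remark following it]{bm} asked about the Lorentzian counterparts of these facts.

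\begin{question}\label{ques}
Must a Lorentzian manifold contain a closed geodesic
\begin{itemize}
\item[(a)] if it is compact?
\item[(b)] if it is complete and has finite volume?
\end{itemize}
\end{question}

Galloway \cite{galloway} showed that every compact Lorentzian surface contains a weakly closed geodesic; see also \cite{suhr}. In higher dimensions, closed geodesics exist under various additional hypotheses, such as a regular covering with a compact Cauchy hypersurface \cite{tipler} or local symmetry \cite{allout}. We refer to \cite{ac} for a recent account. In general, however, the answer to (a) is negative, by the work of Allout, Belkacem and Zeghib \cite{abz}. All of their examples are incomplete, so they do not bear on (b), and it is recorded as open in \cite{allout} whether a compact counterexample can be complete.

The following example, of the kind introduced in \cite{abz}, shows how the absence of closed geodesics tends to bring incompleteness with it.

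\begin{example}\label{sol}
Let $F$ be the mapping torus of a hyperbolic automorphism of the two-torus with positive eigenvalues. Let $v,x$ be coordinates along the two eigendirections, and let $m$ be the coordinate on the base, normalised so that $e^{-m}dv$ and $e^m dx$ descend to $F$. Consider the metric
$$ 2e^{-m}\,dv\,dm+e^{2m}dx^2. $$
Along a geodesic, $e^{-m}$ is an affine function of time, so $m$ is constant on any closed geodesic. The equation for $v$ then becomes $v''=e^{3m}(x')^2$, so $x$ is constant as well. What is left is a line of irrational slope in the torus, which does not close. But the same affine function shows that every geodesic with $m'\neq0$ is incomplete. Thus \emph{almost every} geodesic is incomplete.
\end{example}

Our main result is as follows.

\begin{theorem}[Main theorem]\label{main}
Let $d\geq4$.
\begin{itemize}
\item[(i)] (Finite volume) There is a geodesically complete, real-analytic Lorentzian $d$-manifold of finite volume which has no weakly closed geodesic.
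\item[(ii)] (Compact case) There is a compact, real-analytic Lorentzian $d$-manifold $(M,g)$ which has no closed geodesic, and in which almost every geodesic is complete. More precisely, for each $E\in\R$, the vectors tangent to incomplete geodesics form a null subset of the hypersurface $\{X\in TM: X\neq0,\ g(X,X)=E\}$. If $d\geq6$, one can arrange in addition that there is no weakly closed geodesic.
\end{itemize}
\end{theorem}

Part (i) settles Question \ref{ques}(b), with completeness understood as geodesic completeness, in all dimensions $d\geq4$. Part (ii) shows that on a compact manifold, the geodesic flow can be defined for all time on an invariant set of full measure without having any periodic orbit; we know of no earlier Lorentzian example of this. It does \emph{not} settle whether a compact, geodesically complete Lorentzian manifold has a closed geodesic, since the exceptional null set is non-empty in our examples (Remark \ref{exceptional}).

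Both parts use one construction. We take a torus bundle $F$ as in Example \ref{sol}, add a coordinate $\theta$, and pair the lightlike direction $\partial_v$ with a one-form $\alpha=a(\theta)\,dm+b(\theta)\,d\theta$ in place of $dm$. As in Eisenhart's lift \cite{eisenhart}, the torus variables then drop out, and leave a mechanical system in the variables $(\theta,m)$ whose forces we can design. Geodesics project to curves that are either tangent or transverse to the foliation $\ker\alpha$, and we choose this foliation so that neither kind can close up.

For (i), the variable $\theta$ ranges over $\R$ and the volume density decays like $\theta^{-2}$. The system oscillates in $m$, and a virial estimate shows that the oscillations slow down the motion in $\theta$ just enough to prevent escape in finite time. For (ii), the variable $\theta$ ranges over a circle and $\ker\alpha$ consists of two Reeb components. A transverse geodesic can leave one of these components but not the other, and once it is in the latter it exists for all future time. A convexity argument then shows that, apart from a null set, a geodesic can only blow up by converging to a saddle point of a rescaled system, at the centre of the first component.

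Primes will denote derivatives along a geodesic, and a subscript $\theta$ will denote the derivative of a function of $\theta$. The letters $c,C$ denote positive constants, which may depend on the geodesic and may change from line to line.

\section{Reducing the geodesic equations}

We first construct the torus bundle. This is the standard construction of a solvmanifold from the units of a number field, as in \cite{ot}. It depends on an integer $k\geq2$ and a rank $r\in\{1,2\}$, with $k\geq3$ if $r=2$. Rank two is needed only for the last sentence of Theorem \ref{main}. When $r=1$, the variable $w$ below is to be omitted.

Let $K$ be a totally real number field of degree $k$ with no subfields other than $\Q$ and $K$; for instance, one whose Galois closure has group $S_k$. Its embeddings $\sigma_0,\dots,\sigma_{k-1}$ identify the ring of integers with a lattice $L$ in $\R^k$. We write points of $\R^k$ as $(v,x_1,\dots,x_{k-1})$. By Dirichlet's unit theorem, the vectors $(\log\sigma_i(\eps))_{i=0}^{k-1}$, with $\eps$ a totally positive unit, form a lattice in the hyperplane of vectors with sum zero. Some vector of this lattice lies in the open cone where the zeroth coordinate is positive and all the others are negative. Let $\Pi$ be an $r$-dimensional subspace which contains such a vector and is spanned by lattice vectors. We may parametrise $\Pi$ as
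$$ (m,w)\mapsto(m,-\ell_1(m,w),\dots,-\ell_{k-1}(m,w)),\qquad \ell_i(m,w)=c_im+d_iw, $$
where
\begin{equation}\label{weights}
c_i>0,\qquad \sum_{i=1}^{k-1}\ell_i(m,w)=m.
\end{equation}
When $r=2$ there is an open set of choices for the $m$-axis, and we pick one that contains no non-zero lattice vector.

Let $\Lambda\subset\R^r$ be the lattice of those $(m_0,w_0)$ that come from totally positive units. The group $\Lambda\ltimes L$ acts freely, properly and cocompactly on $\R^r\times\R^k$ by
$$ (m,w,v,x_i)\mapsto\bigl(m+m_0,\ w+w_0,\ e^{m_0}v+v_0,\ e^{-\ell_i(m_0,w_0)}x_i+x_{0,i}\bigr). $$
Let $F$ be the quotient. The forms $dm$, $dw$, $e^{-m}dv$, $e^{\ell_i}dx_i$ descend to a coframe on $F$. We record three properties of this construction.
\begin{itemize}
\item[(P1)] No non-zero element of $L$ lies on the $v$-axis.
\item[(P2)] If $(m_0,w_0)\in\Lambda$ is non-zero, then $m_0\neq0$.
\item[(P3)] If $r=2$ and $(m_0,w_0)\in\Lambda$ is non-zero, then $w_0\neq0$, and $-\ell_i(m_0,w_0)\neq m_0$ for all $i$.
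\end{itemize}
The first two hold because the $\sigma_i$ are injective. For (P3), we use the choice of the $m$-axis, and the fact that a totally positive unit $\eps\neq1$ is irrational, so that it generates $K$ and has distinct conjugates.

On $\R\times F$ or $(\R/2\pi\Z)\times F$, with first coordinate $\theta$, we consider metrics of the form
\begin{equation}\label{metric}
g=2e^{-m}\,dv\,\bigl(a(\theta)\,dm+b(\theta)\,d\theta\bigr)+\delta\,d\theta^2+\kappa(\theta)\,dm^2+dw^2+\sum_i e^{2\ell_i}dx_i^2,
\end{equation}
where $\delta=\pm1$. We assume that $\alpha\coloneqq a\,dm+b\,d\theta$ vanishes nowhere and that $\delta\,d\theta^2+\kappa\,dm^2$ is positive on $\ker\alpha$. The latter quadratic form can then be written as $\beta^2+f\alpha^2$ with $\alpha,\beta$ independent, so $g$ is Lorentzian. The dimension is $d=k+r+1$. Thus $r=1$ gives every $d\geq4$, and $r=2$ gives every $d\geq6$.

Lift a geodesic to the universal cover. The momenta
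$$ p\coloneqq e^{-m}\alpha(\gamma'),\qquad \xi_i\coloneqq e^{2\ell_i}x_i' $$
are conserved. Put
\begin{gather*}
P\coloneqq pe^m,\qquad n\coloneqq e^{-m}v',\qquad W\coloneqq\kappa m'+an,\\
S\coloneqq (w')^2+\sum_i\xi_i^2e^{-2\ell_i},\qquad S_1\coloneqq\sum_i c_i\xi_i^2e^{-2\ell_i}.
\end{gather*}
By \eqref{weights} we have $0\leq S_1\leq S$. The conservation laws and the Euler--Lagrange equations for $m,\theta,w$ read
\begin{align}
P&=am'+b\theta',\label{P-eq}\\
E&=2Pn+\delta(\theta')^2+\kappa(m')^2+S,\label{E-eq}\\
W'&=-Pn+S_1,\label{W-eq}\\
\delta\theta''+bn'&=a_\theta nm'+\tfrac12\kappa_\theta(m')^2,\label{theta-eq}\\
w''&=\sum_i d_i\xi_i^2e^{-2\ell_i}.\label{w-eq}
\end{align}
The last of these implies
\begin{equation}\label{S-eq}
S'=-2S_1m'.
\end{equation}

The quantities $\theta',m',w',n,\xi_ie^{-\ell_i}$ are the components of $\gamma'$ in a global coframe on $M$. So if \eqref{closed} holds, then they, and also $P$ and $W$, are multiplied by $\lambda$ between the times $t_0$ and $t_1$. In that situation we write $(m_0,w_0)\in\Lambda$ for the increment of $(m,w)$ over $[t_0,t_1]$.

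\begin{lemma}\label{basic}
Let $\gamma$ be a geodesic of \eqref{metric}.
\begin{itemize}
\item[(i)] If $\theta,m,w$ are constant and all the $\xi_i$ vanish, then $\gamma$ is not weakly closed.
\item[(ii)] If $p\neq0$ and $\theta',m',S$ are bounded on an interval $[0,T)$ with $T<\infty$, then $\gamma$ extends beyond $T$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the lift moves strictly monotonically along a line parallel to the $v$-axis, and we apply (P1) and (P2). In (ii), both $\theta$ and $m$ are bounded, so $|P|\geq c$, and $n$ is bounded by \eqref{E-eq}. Hence $\gamma'$ stays in a compact subset of $TM$.
\end{proof}

\section{Complete manifolds of finite volume}

In this section we establish Theorem \ref{main}(i). Take $r=1$, $M=\R\times F$, and
$$ a=0,\qquad b=\frac1{1+\theta^2},\qquad \delta=-1,\qquad \kappa=2+\tanh\theta. $$
Relative to the global coframe, the volume density is $b\sqrt\kappa$. This is integrable in $\theta$, so $M$ has finite volume.

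Suppose first that $p=0$. Then $\theta$ is constant by \eqref{P-eq}, and $m',S$ are bounded by \eqref{E-eq}. Equation \eqref{theta-eq} becomes
$$ bn'=\tfrac12\kappa_\theta(m')^2. $$
Thus $n$ grows at most linearly, and the geodesic is complete. If it were weakly closed, it would therefore be closed, and $n$ would be periodic. As $\kappa_\theta>0$, this forces $m'=0$ identically. Then $W=0$, so $S_1=0$ by \eqref{W-eq}, and Lemma \ref{basic}(i) gives a contradiction.

Now suppose that $p\neq0$. Then $\theta$ is strictly monotone, so the geodesic is not weakly closed. It remains to show that if it is defined on $[0,T)$ with $T<\infty$, then it extends beyond $T$; negative times are handled by reversing the geodesic. The only properties of $\kappa$ that we will use are
$$ 1\leq\kappa\leq3,\qquad |\kappa_\theta|\leq C(1+\theta^2)^{-1}. $$
After replacing $(\theta,v)$ by $(-\theta,-v)$ if necessary, we may therefore assume that $\theta'>0$.

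Set
$$ \psi\coloneqq-\frac{b_\theta}{b}=\frac{2\theta}{1+\theta^2},\qquad R\coloneqq\kappa(m')^2+(\theta')^2+S,\qquad J\coloneqq\frac{R-E}{\theta'}. $$
Since $\theta'=pe^m/b$, we have $\theta''=\theta'(m'+\psi\theta')$. Also $W=\kappa m'$, and \eqref{E-eq}, \eqref{W-eq} give
\begin{equation}\label{virial}
W'=\tfrac12(R-E)-(\theta')^2+S_1.
\end{equation}
Using $(\kappa(m')^2)'=2m'W'-\kappa_\theta\theta'(m')^2$ and \eqref{S-eq}, we find that
$$ R'=m'(R-E)+2\psi(\theta')^3-\kappa_\theta\theta'(m')^2, $$
and hence
\begin{equation}\label{J-eq}
J'=\psi\bigl(2(\theta')^2-R+E\bigr)-\kappa_\theta(m')^2.
\end{equation}

Assume for the moment that $\theta$ is bounded on $[0,T)$, so that $\theta'$ is integrable. From \eqref{J-eq},
$$ J'\leq CR+C\leq C\theta'\max(J,0)+C. $$
By Gronwall's inequality $J\leq C$. Thus $R\leq C\theta'+C\leq C\sqrt R+C$, so $R$ is bounded and Lemma \ref{basic}(ii) applies.

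We are left with excluding the possibility that $\theta\to+\infty$ as $t\to T$. We may assume that $\theta\geq4$ throughout. Here \eqref{J-eq} alone is too weak, and we correct $J$ by a virial term, setting $I\coloneqq J+\psi W$. By \eqref{virial} and \eqref{J-eq},
$$ I'=\psi\left((\theta')^2+S_1-\tfrac12(R-E)\right)+\psi_\theta\theta'W-\kappa_\theta(m')^2. $$
We have $(\theta')^2+S_1\leq R$ and $|\theta'W|\leq R$, as well as $0\leq\psi\leq2/\theta$ and $|\psi_\theta|\leq C/\theta^2$. Therefore
\begin{equation}\label{I-ineq}
I'\leq\left(\frac1\theta+\frac C{\theta^2}\right)R+C.
\end{equation}
On the other hand,
\begin{equation}\label{coercive}
\theta'I+E=R+\psi\theta'W\geq\left(1-\frac2\theta\right)R.
\end{equation}
Combining \eqref{I-ineq} and \eqref{coercive},
$$ I'\leq\left(\frac1\theta+\frac C{\theta^2}\right)\theta'\max(I,0)+C, $$
and Gronwall's inequality gives $I\leq C\theta$ on $[0,T)$. By \eqref{coercive} again, $(\theta')^2\leq R\leq C\theta\theta'+C$, so that $\theta'\leq C\theta$. Hence $\theta$ is bounded on $[0,T)$, a contradiction. This proves Theorem \ref{main}(i).

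\section{Compact manifolds: absence of closed geodesics}

For the rest of the paper we take $M=(\R/2\pi\Z)\times F$, write $y\coloneqq\sin\theta$, and set
$$ a=-y^3,\qquad b=\cos\theta,\qquad\delta=1,\qquad\kappa=2+y. $$
Thus $\alpha=dy-y^3\,dm$. Equation \eqref{P-eq} becomes
\begin{equation}\label{y-eq}
y'=P+y^3m'.
\end{equation}
The foliation $\ker\alpha$ has two compact leaves, which make up $\{y=0\}$. Its other leaves are given by the level sets of
$$ u\coloneqq m+\frac1{2y^2}, $$
and by \eqref{y-eq},
\begin{equation}\label{u-eq}
u'=-P/y^3\qquad\text{whenever }y\neq0.
\end{equation}
If $p\neq0$, then at any zero of $y$ we have $(py)'=pP>0$. Consequently:
\begin{equation}\label{oneway}
\text{if $p\neq0$, then $py$ has at most one zero, and is positive after it.}
\end{equation}
We abbreviate $G\coloneqq(\theta')^2+\kappa(m')^2$.

\begin{proposition}\label{noclosed}
The manifold $(M,g)$ has no closed geodesic. If $r=2$, it has no weakly closed geodesic.
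\end{proposition}

\begin{proof}
Let $\gamma$ satisfy \eqref{closed}.

Suppose first that $p=0$, so that $E=G+S$. Lemma \ref{basic}(i) rules out $E=0$, so $E>0$ and $\lambda=1$. Since $W$ is periodic and $W'=S_1$, all the $\xi_i$ vanish. Then $w'$ is constant by \eqref{w-eq}. By \eqref{y-eq}, the function $y$ vanishes either nowhere or identically.

If $y$ vanishes nowhere, then $u$ is constant, so $m_0=0$. By (P2) we get $w_0=0$, hence $w'=0$ and $G=E>0$. The point $(\theta,m)$ thus moves with non-zero speed along a graph $m=u-1/(2\sin^2\theta)$. So $\theta$ is strictly monotone and confined to an interval of length $\pi$, which is incompatible with \eqref{closed}.

If $y$ vanishes identically, then \eqref{theta-eq} reads $n'=\frac12(m')^2$. Since $n$ is periodic, $m$ is constant. As before this gives $w'=0$, and so $E=0$, a contradiction.

Now suppose that $p\neq0$. A zero of $y$ on $[t_0,t_1]$ would be repeated on the next circuit, contrary to \eqref{oneway}. So $u$ is defined on $[t_0,t_1]$, and is strictly monotone by \eqref{u-eq}. Hence $m_0\neq0$, and
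$$ \lambda=P(t_1)/P(t_0)=e^{m_0}\neq1. $$
This proves the first claim.

Finally let $r=2$. If some $\xi_i$ were non-zero, we would also have $\lambda=e^{-\ell_i(m_0,w_0)}$, contrary to (P3). So $w'$ is constant. As it is multiplied by $\lambda\neq1$, it vanishes. Then $w_0=0$, again contrary to (P3).
\end{proof}

\section{Compact manifolds: almost everywhere completeness}

To finish the proof of Theorem \ref{main}(ii), we determine how a geodesic can blow up. We begin by solving for the accelerations. By \eqref{theta-eq},
\begin{equation}\label{Phi-def}
\theta''=\Phi\cos\theta,\qquad\text{where }\Phi\coloneqq\tfrac12(m')^2-n'-3y^2nm'.
\end{equation}
In \eqref{W-eq}, we eliminate $n'$ using \eqref{Phi-def}, and then eliminate $n$ using \eqref{y-eq} and \eqref{E-eq}. Together with the derivative of \eqref{y-eq}, this gives
$$ \kappa m''+y^3\Phi=R_1,\qquad -y^3m''+\Phi\cos^2\theta=R_2, $$
where
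\begin{align*}
R_1&\coloneqq\tfrac12(1-3y^2)(G+S-E)+S_1-y'm'+\tfrac12y^3(m')^2,\\
R_2&\coloneqq y(\theta')^2+Pm'+3y^2y'm'.
\end{align*}
The determinant $D\coloneqq\kappa\cos^2\theta+y^6$ is everywhere positive, and
\begin{equation}\label{accel}
Dm''=R_1\cos^2\theta-y^3R_2,\qquad D\Phi=y^3R_1+\kappa R_2.
\end{equation}
At a time when $\theta'=0$ we have $P=-y^3m'$, and the second formula becomes
\begin{equation}\label{turn}
D\Phi=-y^3\left(\mu(y)(m')^2-\tfrac12(1-3y^2)(S-E)-S_1\right),
\end{equation}
where
$$ \mu(y)\coloneqq\tfrac12\left(\kappa(1+3y^2)-y^3\right)=1+\tfrac y2+3y^2+y^3\geq\tfrac12. $$
This positivity says that the hypersurfaces $\{|y|=1\}$ repel fast geodesics.

\begin{proposition}[Behaviour at blowup]\label{blowup}
Let $\gamma$ be a geodesic for which $p$ and all the $\xi_i$ are non-zero. Suppose that it is defined on $[0,T)$, with $T<\infty$, and does not extend beyond $T$. Then $py<0$ on $[0,T)$, and as $t\to T$,
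$$ |P|\to\infty,\qquad\int_0^t|P|\to\infty,\qquad|y|\to1,\qquad\theta'/|P|\to0, $$
while $w$ and $w'$ have finite limits.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(ii), $G+S$ is unbounded on $[0,T)$. From \eqref{E-eq} and \eqref{W-eq},
\begin{equation}\label{W-two}
W=\kappa m'+\frac{y^3}{2P}(G+S-E),\qquad W'=\tfrac12(G+S-E)+S_1.
\end{equation}
We also note that when $y\neq0$,
\begin{equation}\label{lapse}
\frac{|y|^3}{|P|}=\frac{e^{-u}}{|p|}\,|y|^3e^{1/(2y^2)}\geq ce^{-u}.
\end{equation}

\emph{Step 1: $py<0$ throughout, and $u\to+\infty$.} Suppose that $py\geq0$ at some time. Then $py>0$ at all later times by \eqref{oneway}, so $u$ is decreasing, and $y^3/P\geq c$ near $T$ by \eqref{lapse}. Since $\kappa|m'|\leq\sqrt{3G}$, the first identity in \eqref{W-two} gives $G+S\leq C(1+\max(W,0))$. The second identity and Gronwall's inequality then bound $W$ from above. Hence $G+S$ is bounded, a contradiction.

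So $py<0$, and $u$ is increasing. Since $W'\geq-E/2$, we have $W\geq-C$, that is,
\begin{equation}\label{key}
\frac{|y|^3}{2|P|}(G+S-E)\leq\kappa m'+C.
\end{equation}
If $u$ were bounded, then \eqref{lapse} and \eqref{key} would again bound $G+S$. Thus $u\to+\infty$.

\emph{Step 2: $m'\geq-C$.} By \eqref{weights} and the arithmetic--geometric mean inequality, $S\geq ce^{-2m/(k-1)}$. So at any time when $S<E$ we have $|P|\geq c$. The left side of \eqref{key} is therefore bounded from below at all times, which gives $m'\geq-C$.

It follows that $m$ has a limit in $(-\infty,+\infty]$ and that $|P|\geq c$ on $[0,T)$. By \eqref{S-eq} we have $S'\leq CS$, so $S$ is bounded. By \eqref{w-eq}, $w''$ is bounded, so $w$ and $w'$ converge.

\emph{Step 3: $y$ does not tend to zero, and $m\to+\infty$.} Suppose that $y\to0$. By \eqref{y-eq}, both $y'$ and $\theta'$ are $O(|P|+|y|^3|m'|)$ near $T$. Also $D=\kappa+o(1)$, while $S,S_1,E$ are $O(P^2)$. So \eqref{accel} gives, near $T$,
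$$ m''=\left(\tfrac12+o(1)\right)(m')^2+O(P^2+|Pm'|)\leq\tfrac34(m')^2+CP^2. $$
The ratio $q\coloneqq m'/|P|$ then satisfies
$$ q'=\frac{m''-(m')^2}{|P|}\leq|P|\left(C-\tfrac14q^2\right), $$
and so is bounded from above. It is bounded from below by Step 2. Now \eqref{y-eq} gives $y'=(1+o(1))P$, so $|P|$ is integrable on $[0,T)$. Hence $m'=q|P|$ is integrable, so $P$ is bounded, and then so are $m'$ and $\theta'$. This contradicts the unboundedness of $G+S$.

Since $u=m+1/(2y^2)\to+\infty$ and $y$ does not tend to zero, the limit of $m$ must be $+\infty$. Thus $|P|\to\infty$.

\emph{Step 4: $\theta$ converges.} Consider a time close to $T$ at which $y'=0$ and $|y|<1$. At such a time $\theta'=0$, and $|m'|=|P|/|y|^3\geq|P|$ is large. Since $S$ is bounded, \eqref{turn} gives
$$ yy''=y\Phi\cos^2\theta<0. $$
So near $T$, the function $|y|$ has no local minimum with value less than $1$. It follows that $|y|$ has a limit, which is non-zero by Step 3. As $\theta$ is continuous and stays in an interval of length $\pi$, it converges to some $\theta_*$, with $y_*\coloneqq\sin\theta_*\neq0$.

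\emph{Step 5: identification of the limit.} We now have $|y|\geq c$, so \eqref{key} gives $G\leq CP^2$. Introduce the new time $\tau\coloneqq\int_0^t|P|$, and put
$$ h\coloneqq\frac{d\theta}{d\tau}=\frac{\theta'}{|P|},\qquad\rho\coloneqq\frac1{|P|}. $$
Both $h$ and $q=dm/d\tau$ are bounded. Since $m\to\infty$, we conclude that $\tau\to\infty$. By \eqref{y-eq} and \eqref{Phi-def},
\begin{equation}\label{rescaled}
q=\frac{h\cos\theta-\operatorname{sgn}p}{y^3},\qquad\frac{dh}{d\tau}=\rho^2\Phi\cos\theta-hq.
\end{equation}
By \eqref{accel}, $\rho^2\Phi$ is a smooth function of $\theta$, $h$, $\rho^2(S-E)$ and $\rho^2S_1$ on the region $y\neq0$. In particular $dh/d\tau$ is bounded. As $\theta$ converges, this implies that $h\to0$. Then $q\to|y_*|^{-3}$, and by \eqref{turn},
$$ \frac{dh}{d\tau}\to-\frac{\mu(y_*)\cos\theta_*}{y_*^3D(\theta_*)}. $$
This limit must vanish because $h$ is bounded. So $\cos\theta_*=0$, as required.
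\end{proof}

We will use the following consequence of the centre-stable manifold theorem \cite[Theorem III.7]{shub}. Suppose that a $C^1$ vector field has a zero at which its linearisation has an eigenvalue with positive real part. Then this zero has a neighbourhood $U$ such that the points whose forward orbit stays in $U$ lie in a Lipschitz graph of positive codimension. In particular, they form a null set.

Fix $E$, $p\neq0$, and non-zero $\xi_1,\dots,\xi_{k-1}$, and write $\omega\coloneqq w'$. On the region $y\neq0$, the variables $Z\coloneqq(\theta,h,\rho,w,\omega)$ obey an autonomous system in the time $\tau$. It consists of \eqref{rescaled} and
$$ \frac{d\theta}{d\tau}=h,\qquad\frac{d\rho}{d\tau}=-q\rho,\qquad\frac{dw}{d\tau}=\rho\omega,\qquad\frac{d\omega}{d\tau}=\rho\sum_i d_i\xi_i^2e^{-2\ell_i}, $$
where we substitute $e^{-2\ell_i}=|p\rho|^{2c_i}e^{-2d_iw}$ throughout. Each such factor appears multiplied by $\rho$ or $\rho^2$. Since $c_i>0$, the system extends to a $C^1$ system for all $\rho\in\R$.

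Let $\mathcal Z$ be the set of points with $|y|=1$, $py<0$ and $h=\rho=0$. These are zeros of the system. At each of them $q=D=1$ and $\rho^2\Phi=-y\mu(y)$. The linearised equations for $(\theta,h)$ do not involve the other variables, and have the matrix
$$ \begin{pmatrix}0&1\\ \mu(y)&-1\end{pmatrix}. $$
This matrix has negative determinant, and hence a positive eigenvalue. Cover $\mathcal Z$ by countably many neighbourhoods $U$ as above. An orbit that converges to a point of $\mathcal Z$ stays in one of them from some integer time onwards. Since the flow maps are $C^1$ diffeomorphisms onto their images, the initial points of all such orbits form a null set. By Proposition \ref{blowup}, this null set contains the initial value of $Z$ for every forward incomplete geodesic with the given $E,p,\xi_i$.

Finally, fix only $E$, and consider the hypersurface of non-zero vectors of energy $E$ in the tangent bundle of the universal cover. The vectors for which one of $y,p,\xi_1,\dots,\xi_{k-1}$ vanishes form a null subset. On the complement, $(Z,p,\xi_i,v,x_i)$ are smooth coordinates: one recovers $m$ from $\rho$ and $p$, then $m'$ from \eqref{y-eq}, and then $n$ from \eqref{E-eq}. The forward incomplete vectors form a Borel set, because the time of existence is lower semicontinuous. By the previous paragraph and Fubini's theorem, this set is null. Applying the map $X\mapsto-X$, we see that the backward incomplete vectors also form a null set. Together with Proposition \ref{noclosed}, this proves Theorem \ref{main}(ii).

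\begin{remark}\label{exceptional}
The exceptional set is not empty. The curve given for $t>0$ by $\theta=\pi/2$, $m=-\log t$ and $n=\frac32m'$, with $w$ and the $x_i$ constant, solves \eqref{P-eq}--\eqref{w-eq} with $p=1$ and $E=0$. It cannot be continued to $t=0$.
\end{remark}

\end{document}
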